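\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{exam}[thrm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fid}{Fid}
\newcommand{\id}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Which nonclassical correlations does measurement-induced Fisher information detect?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Li, Kumar and Wu [Phys.\ Rev.\ A {\bf 97}, 032326 (2018)] quantified correlations by the local quantum Fisher information (QFI) that one party loses when the other is measured. They stated that this loss vanishes only at zero discord, and asked whether it contracts under channels on the unmeasured party. We determine its zero set in all finite dimensions. The set contains discordant states, built from mutually inverse conditional states, and both faithfulness and contractivity fail already for two qubits. A single uncorrelated, biased, mixed qubit restores faithfulness: the loss is then bounded below in terms of the geometric discord, with optimal exponent and optimal dependence on the bias. Larger ancillas lead to a measure that is faithful, contractive, equal to the geometric discord on pure states, and a sharp, dimension-independent upper bound on the error of recovering the state from a measurement.
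\end{abstract}
\maketitle

\section{Introduction}

Quantum discord \cite{discord} and its geometric version \cite{geometric} describe correlations that no local measurement leaves intact. A measure of such correlations is expected to be \emph{faithful}, meaning that it vanishes exactly on the classical-quantum (CQ) states, and \emph{contractive}, meaning that no channel on the unmeasured party increases it \cite{review}. Quantum metrology has supplied several measures, among them the local quantum uncertainty, the interferometric power and their metric-adjusted versions \cite{LQU}.

Kim, Li, Kumar and Wu \cite{KLKW} introduced two quantities based on the quantum Fisher information (QFI). The first, $\cQ_{a,H}$, minimizes the QFI over generators on party $a$, and nothing below affects it. The second, $\cQ_{a,\Pi}$, is the metrological analogue of the original discord. It uses the measurement-induced Fisher information of Ref.~\cite{LLO} to record how much sensitivity to rotations of $b$ is lost by measuring $a$. Theorem 3 of Ref.~\cite{KLKW} states that $\cQ_{a,\Pi}$ is faithful, and its contractivity is left there as an open problem.

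The closest other work concerns equality in data processing. Lu, Yu and Oh \cite{LYO} gave a criterion for a channel to preserve the QFI of one parameter. Jen\v{c}ov\'a \cite{Jencova} showed that preserving a single $f$-divergence need not imply reversibility, and Gao \emph{et al.} \cite{GLMR} showed the same for the QFI of a full-rank one-parameter family. Reversibility does follow for divergences and metrics whose representing measures have large support \cite{Petz,HM,GLMR}, but the QFI is not among them. These results do not decide what happens when the QFI of \emph{every} generator on $b$ is preserved. For the entropic discord, Seshadreesan and Wilde \cite{SW} used the Fawzi--Renner inequality \cite{FR} to show that a small value implies approximate recovery from a measurement.

We answer three questions. First, for which states is $\cQ_{a,\Pi}$ zero? Theorem~\ref{th:zero} lists them all. It corrects Theorem 3 of Ref.~\cite{KLKW} and settles the open problem in the negative. Second, what must be added for the loss of QFI to detect all discord? By Theorem~\ref{th:qubit}, one ancillary qubit is enough, and the detection is quantitative. Third, can the loss be turned into a faithful and contractive measure without changing its value on pure states? Theorem~\ref{th:measure} does this.

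Section II fixes the notation. Section III proves the three theorems in this order, Sec.~IV evaluates the new quantities on pure states, and Sec.~V concludes.

\section{Quantum correlations}

\subsection{Quantum Fisher information}

Let $\rho=\sum_i\lambda_i\pr{\psi_i}$ be a state on $\cH^a\ot\cH^b$, of dimensions $M\times N$. For an observable $H$ on $b$, the local QFI \cite{BC}, normalized as in Ref.~\cite{KLKW}, is
\[
\cF(\rho,H)=\tfrac14\tr\rho L^2=\sum_{i,j}\frac{(\lambda_i-\lambda_j)^2}{2(\lambda_i+\lambda_j)}\,|\langle\psi_i|\id\ot H|\psi_j\rangle|^2 ,
\]
where $i[\rho,\id\ot H]=\frac12(L\rho+\rho L)$. Terms with a vanishing denominator are omitted throughout.

For a von Neumann measurement $\Pi=\{\pr m\}$ on $a$, write
\[
\rho_{mn}=\langle m|\rho|n\rangle,\qquad p_m=\tr\rho_{mm},\qquad \Pi(\rho)=\sum_m\pr m\ot\rho_{mm}.
\]
Powers of a positive operator $P$ are taken on its support, so $P^0$ is the support projector. Since $\rho\ge0$, each block has the form $\rho_{mm}^{1/2}T\rho_{nn}^{1/2}$ with $T$ a contraction. Hence
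\begin{equation}\label{eq:pos}
\rho_{mn}=\rho_{mm}^0\,\rho_{mn}\,\rho_{nn}^0,\qquad \|\rho_{mn}\|_2^2\le p_mp_n ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

If $a$ measures $\Pi$ and announces the outcome, the best Fisher information available to $b$ is $\cF(\Pi(\rho),H)\le\cF(\rho,H)$ \cite{LLO}. The indicator $\cQ_{a,\Pi}$, which we abbreviate to $\cQ$, is
\begin{equation}\label{eq:Q}
\cQ(\rho)=\min_\Pi\sum_\mu\big[\cF(\rho,H_\mu)-\cF(\Pi(\rho),H_\mu)\big],
\end{equation}
where $\{H_\mu\}$ is any orthonormal basis of observables on $b$.

We rewrite it in terms of means. Always $0<t<1$ and $s=1-t$. Put
\[
h_t(x,y)=\frac{xy}{tx+sy},\qquad h=h_{1/2},\qquad g(x,y)=\sqrt{xy}.
\]
Every mean $f$ used below is continuous, homogeneous of degree one, zero when $xy=0$, and has $f(1,1)=1$. With $\psi_i^a=\tr_b\pr{\psi_i}$, define
\begin{equation}\label{eq:S}
S_f(\rho)=\sum_{i,j}f(\lambda_i,\lambda_j)\tr(\psi_i^a\psi_j^a),\qquad
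\Delta_f(\rho,\Pi)=S_f(\Pi(\rho))-S_f(\rho).
\end{equation}
The completeness relation $\sum_\mu H_\mu TH_\mu=(\tr T)\id$ and the identity $\frac{(x-y)^2}{2(x+y)}=\frac{x+y}2-h(x,y)$ give $\sum_\mu\cF(\rho,H_\mu)=N-S_h(\rho)$. Thus the sum in Eq.~\eqref{eq:Q} equals $\Delta_h(\rho,\Pi)$.

It is useful to give $a$ two partners $b_1,b_2$, each isomorphic to $b$. For an operator $O$ on $ab$, let $O_1$ and $O_2$ denote $O$ acting on $ab_1$ and on $ab_2$, tensored with the identity on the remaining factor. Let $\{e_i\}$ and $\{e'_j\}$ be orthonormal eigenbases of $\rho_1$ and $\rho_2$, with eigenvalues $x_i$ and $y_j$. Since $\tr O_1O'_2=\tr(\tr_bO\,\tr_bO')$,
\begin{equation}\label{eq:two}
S_f(\rho)=\sum_{i,j}f(x_i,y_j)\,|\langle e_i|e'_j\rangle|^2 .
\end{equation}
So the sum over all local generators is, up to sign, one Petz $f$-divergence \cite{Petz} of the pair $(\rho_1,\rho_2)$.

\subsection{Quantum discords}

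A state is CQ, or has zero discord, if $\rho=\Pi(\rho)$ for some $\Pi$. The geometric discord \cite{geometric} is
\[
D_G(\rho)=\min_\Pi\|\rho-\Pi(\rho)\|_2^2 .
\]
For a pure state with marginal $\rho^a$ it equals $1-\tr(\rho^a)^2$; see Sec.~II\,B of Ref.~\cite{KLKW}.

We also use the error of recovery from a measurement,
\[
D_R(\rho)=1-\max_{\Pi,\{\alpha_m\}}\Fid\Big(\rho,\sum_m\alpha_m\ot\rho_{mm}\Big),\qquad \Fid(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1 ,
\]
where $\alpha_m$ is a state prepared on $a$ after outcome $m$. This is the von Neumann version of the measurement recoverability of Ref.~\cite{SW}. It is contractive because no channel decreases the fidelity. It is faithful because a state fixed by a measure-and-prepare channel on $a$ is CQ \cite{SW}.

\section{Quantum correlations in terms of lost QFI}

\subsection{In terms of QFI without an ancilla}

We first express the loss as a sum of squares. The argument uses the variational principle for parallel sums, a standard route to data processing \cite{parallel}. Fix $\Pi$ and put $\bar\rho=\Pi(\rho)$. The operators $\bar\rho_1$ and $\bar\rho_2$ commute. Define
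\[
K=\frac{\bar\rho_1}{\bar\rho_1+\bar\rho_2},\qquad \bar K=\id-K,\qquad W_t=tK+s\bar K,
\]
with $K=\frac12$ on the kernel of the denominator. Then $K=\sum_m\pr m\ot K_m$, and $0<W_t\le\id$.

\begin{lem}\label{lem:sq}
Let $E_t=KW_t^{-1}\rho_2-\rho_1\bar KW_t^{-1}$. Then
\begin{equation}\label{eq:sq}
\Delta_{h_t}(\rho,\Pi)=ts\sum_{i,j}\frac{|\langle e_i|E_t|e'_j\rangle|^2}{tx_i+sy_j}.
\end{equation}
In particular $\Delta_{h_t}\ge ts\|E_t\|_2^2$, and $\Delta_{h_t}=0$ if and only if $E_t=0$.
\end{lem}

\begin{proof}
For complex $\alpha,\alpha'$, expanding the squares gives
\[
ty|\alpha|^2+sx|\alpha'|^2-h_t(x,y)|t\alpha+s\alpha'|^2=ts\,\frac{|y\alpha-x\alpha'|^2}{tx+sy}.
\]
The Hermitian operators $A=KW_t^{-1}$ and $A'=\bar KW_t^{-1}$ satisfy $tA+sA'=\id$. Insert their matrix elements between $e_i$ and $e'_j$, take $(x,y)=(x_i,y_j)$, and sum. By Eq.~\eqref{eq:two}, the right side of Eq.~\eqref{eq:sq} equals
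\[
t\tr\rho_2A^2+s\tr\rho_1A'^2-S_{h_t}(\rho).
\]
Now apply the same identity to $\bar\rho$, which has the same $K$. The two traces are unchanged, because $A$ and $A'$ are block diagonal. The sum of squares vanishes, because $A\bar\rho_2=\bar\rho_1A'$. Hence the first two terms add up to $S_{h_t}(\bar\rho)$, which proves Eq.~\eqref{eq:sq}. For the last statement, note that $tx_i+sy_j\le1$, and that $\langle e_i|E_t|e'_j\rangle=0$ when $x_i=y_j=0$.
\end{proof}

Call a positive operator \emph{flat} if it is proportional to a projector.

\begin{thrm}\label{th:zero}
A measurement $\Pi$ satisfies $\cF(\Pi(\rho),H)=\cF(\rho,H)$ for all $H$ on $b$ if and only if every nonzero block $\rho_{mn}$ obeys
\begin{equation}\label{eq:alt}
\big(\rho_{nn}\propto\rho_{mm}\ \text{and}\ \rho_{mn}\propto\rho_{mm}\big)
\quad\text{or}\quad
\big(\rho_{nn}\propto\rho_{mm}^{-1}\ \text{and}\ \rho_{mn}\propto\rho_{mm}^{0}\big).
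\end{equation}
Consequently, $\cQ(\rho)=0$ if and only if there is an orthogonal decomposition $\cH^a=\bigoplus_\kappa(\cH_\kappa^+\oplus\cH_\kappa^-)$ such that
\begin{equation}\label{eq:form}
\rho=\bigoplus_\kappa
\begin{pmatrix}A_\kappa^+\ot\tau_\kappa&B_\kappa\ot\tau_\kappa^0\\
B_\kappa^\dagger\ot\tau_\kappa^0&A_\kappa^-\ot\tau_\kappa^{-1}\end{pmatrix},
\end{equation}
where the $\tau_\kappa$ are states on $b$, and $\cH_\kappa^-=0$ whenever $\tau_\kappa$ is flat. Every such state is separable. It is CQ if and only if all $B_\kappa$ vanish.
\end{thrm}

\begin{proof}
Each term of the sum in Eq.~\eqref{eq:Q} is nonnegative, and any normalized $H$ belongs to an orthonormal basis. So all local QFIs are preserved exactly when $\Delta_h=0$. By Lemma~\ref{lem:sq} this means $K\rho_2=\rho_1\bar K$.

Fix $m,n$ and write $P=\rho_{mm}$, $Q=\rho_{nn}$, $C=\rho_{mn}$. Put $P_+=P\ot\id+\id\ot P$, and define $Q_+$ likewise. The $(m,n)$ block of $K\rho_2-\rho_1\bar K$ is $K_m(\id\ot C)-(C\ot\id)\bar K_n$. By Eq.~\eqref{eq:pos}, its range lies in the support of $P_+$ and it annihilates the kernel of $Q_+$. We may therefore multiply by $P_+$ on the left and $Q_+$ on the right without losing information. The block vanishes if and only if
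\begin{equation}\label{eq:poly}
PQ\ot C+P\ot CQ=PC\ot Q+C\ot PQ .
\end{equation}
This holds when $C=0$ and in both cases of \eqref{eq:alt}.

Conversely, assume Eq.~\eqref{eq:poly} with $C\ne0$. By Eq.~\eqref{eq:pos}, none of $P,Q,PC,CQ$ is zero. Taking the trace against $T\ot T$ gives
\[
\tr(PT)\,\tr(CQT)=\tr(PCT)\,\tr(QT)\qquad\text{for all }T .
\]
Both sides are products of nonzero linear forms in the entries of $T$. Unique factorization of polynomials leaves two cases.

(i) $Q\propto P$. Equation~\eqref{eq:poly} is linear in $Q$, so we may rescale to $Q=P$. Cancelling the common factor gives $CP=PC$, and Eq.~\eqref{eq:poly} becomes $P_+(P\ot C-C\ot P)=0$. Hence $P\ot C=C\ot P$, that is, $C\propto P$.

(ii) $PC=cP$ with $c\ne0$. Cancelling gives $CQ=cQ$, and so $C=cP^0=cQ^0$ by Eq.~\eqref{eq:pos}. Equation~\eqref{eq:poly} becomes $PQ\ot C=C\ot PQ$. Hence $PQ\propto P^0$, that is, $Q\propto P^{-1}$.

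This proves the first statement. Next, call two outcomes of nonzero probability equivalent if $\rho_{nn}\propto\rho_{mm}^{\pm1}$. In each class $\kappa$ choose one conditional state $\tau_\kappa$. Let $\cH_\kappa^+$ be spanned by the $|m\rangle$ with $\rho_{mm}\propto\tau_\kappa$, and $\cH_\kappa^-$ by the rest of the class. Outcomes of probability zero may be put in any $\cH_\kappa^+$. A state is proportional to its inverse exactly when it is flat, and then the two cases of \eqref{eq:alt} coincide. Thus \eqref{eq:alt} gives Eq.~\eqref{eq:form}. Conversely, a state of the form \eqref{eq:form} satisfies \eqref{eq:alt} in any basis adapted to the decomposition.

Let $P_{\kappa,x}$ be the spectral projector of $\tau_\kappa$ for the eigenvalue $x>0$. The $\kappa$th summand of Eq.~\eqref{eq:form} is
\begin{equation}\label{eq:G}
\sum_xG_\kappa(x)\ot P_{\kappa,x},\qquad
G_\kappa(x)=\begin{pmatrix}xA_\kappa^+&B_\kappa\\B_\kappa^\dagger&A_\kappa^-/x\end{pmatrix}\ge0,
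\end{equation}
so $\rho$ is separable. If all $B_\kappa=0$, diagonalizing the $A_\kappa^\pm$ shows that $\rho$ is CQ. Conversely, if $\rho$ is CQ, the operators $\tr_b[\rho(\id\ot T)]$ commute with one another. When $\tau_\kappa$ is not flat, it has positive eigenvalues $x\ne y$, and then $[G_\kappa(x),G_\kappa(y)]=0$. The upper right block of this equation reads $A_\kappa^+B_\kappa+B_\kappa A_\kappa^-/(xy)=0$. Its trace against $B_\kappa^\dagger$ is a sum of two nonnegative terms, so $A_\kappa^+B_\kappa=0$. Positivity of $G_\kappa(x)$ then forces $B_\kappa=0$.
\end{proof}

Thus $\cQ$ detects every entangled state. However, for all $M,N\ge2$ it misses discordant states of full rank: take one summand, with $\tau$ invertible and not flat, $G(1)>0$ and $B\ne0$. The smallest case can be checked without the theorem.

\begin{exam}\label{ex}
Let $X,Z$ be Pauli matrices, $0<v<1/\sqrt2$, and
\[
\xi_v=\tfrac14\big(\id+v\,X\ot\id+v\,Z\ot Z\big).
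\]
Then $\cQ(\xi_v)=0$ and $D_G(\xi_v)=v^2/4$. Amplitude damping of $b$ at any rate $0<\gamma<1$ makes $\cQ$ strictly positive.
\end{exam}

Indeed, measuring $Z$ on $a$ only deletes the term $X\ot\id$. For any $H$, the operator $L=v\,Z\ot i[Z,H]$ anticommutes with $X\ot\id$ and with $Z\ot Z$. It is therefore the logarithmic derivative of both $\xi_v$ and $\Pi(\xi_v)$. As $L^2\propto\id$, the two QFIs agree. On the other hand, a measurement along a Bloch vector $\vec n$ gives $\|\xi_v-\Pi(\xi_v)\|_2^2=\frac{v^2}4(2-n_x^2-n_z^2)$, whose minimum is $v^2/4$.

For the last claim, Eq.~\eqref{eq:G} shows that a discordant two-qubit state with $\cQ=0$ has the form $G_0\ot\pr0+G_1\ot\pr1$ in some basis of $b$, with $\det G_0=\det G_1$. For $\xi_v$ we have $G_{0,1}=\frac14(\id+vX\pm vZ)>0$. Damping replaces these by $G_0'=G_0+\gamma G_1$ and $G_1'=(1-\gamma)G_1$. They do not commute, so the output is discordant. Their traces differ, so the basis of $b$ is forced. Finally, $\det G_0'\ge\det G_0=\det G_1>\det G_1'$. Hence $\cQ>0$ after damping.

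The example also locates the gap in the proof of Theorem 3 of Ref.~\cite{KLKW}. That proof takes two observables commuting with the two conditional states, and asserts that their cross term in the QFI vanishes only for CQ states. For $\xi_v$ such observables are functions of $Z$. They commute with $\xi_v$, so the cross term is zero.

\subsection{In terms of QFI with one ancillary qubit}

Let party $b$ hold an uncorrelated ancilla $\omega$, with eigenvalues $w_j$, and let the generators act on $b$ and the ancilla jointly. Define
\[
\cQ^\omega(\rho)=\frac{\cQ(\rho\ot\omega)}{\nu},\qquad \nu=\sum_{j,l}h(w_j,w_l).
\]
By Eq.~\eqref{eq:S},
\begin{equation}\label{eq:fw}
\cQ^\omega(\rho)=\min_\Pi\Delta_{f_\omega}(\rho,\Pi),\qquad f_\omega(x,y)=\frac1\nu\sum_{j,l}h(w_jx,w_ly).
\end{equation}
The mean $f_\omega$ is a convex combination of the $h_t$ with $t=w_j/(w_j+w_l)$, over the nonzero eigenvalues. A flat ancilla therefore gives $\cQ^\omega=\cQ$. A biased one removes the second case of \eqref{eq:alt}, and does so stably.

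\begin{thrm}\label{th:qubit}
Let $\omega=\mathrm{diag}(t,s)$ with $t\ne\frac12$, and put $\beta=ts|t-s|$. For every $M\times N$ state,
\begin{equation}\label{eq:stab}
\cQ^\omega(\rho)\ \ge\ \beta^2\max\left\{\Big(\frac{D_G(\rho)}{8M}\Big)^2,\ \Big(\frac{D_G(\rho)}{37}\Big)^3\right\}.
\end{equation}
In particular, $\cQ^\omega$ is faithful. The exponent $2$ and the factor $\beta^2$ are optimal, since $\cQ^\omega(\xi_v)\le683\,\beta^2D_G(\xi_v)^2$ for all $t$ and all $v\le\frac12$.
\end{thrm}

\begin{proof}
We may assume $M\ge2$. Take an optimal $\Pi$. Here $\nu=1+4ts\le2$ and $\nu f_\omega=h+2ts(h_t+h_s)$, so Lemma~\ref{lem:sq} gives
\begin{equation}\label{eq:EE}
\cQ^\omega\ge(ts)^2\big(\|E_t\|_2^2+\|E_s\|_2^2\big).
\end{equation}

We first show that each block of $\rho$ is nearly proportional to the diagonal block in its row. Let $\Gamma=K\rho_2-\bar K\rho_1$, $U=(\Gamma K)^\dagger$ and $V=\Gamma\bar K$. Then
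\[
W_tE_tW_t=K\rho_2W_t-W_t\rho_1\bar K=tU+sV,\qquad W_sE_sW_s=sU+tV .
\]
The smallest singular value of $\left(\begin{smallmatrix}t&s\\s&t\end{smallmatrix}\right)$ is $|t-s|$, and $\Gamma=U^\dagger+V$. With Eq.~\eqref{eq:EE} this gives
\[
\|\Gamma\|_2^2\le2\big(\|U\|_2^2+\|V\|_2^2\big)\le2\cQ^\omega/\beta^2 .
\]
Discard the outcomes with $p_m=0$, whose blocks vanish. Let $\varepsilon_{mn}$ be the Hilbert--Schmidt distance from $C=\rho_{mn}$ to the complex line through $P=\rho_{mm}$. We have
\[
P_+\Gamma_{mn}=P\ot C-C\ot P,\qquad \|P\ot C-C\ot P\|_2^2=2\|P\|_2^2\,\varepsilon_{mn}^2,\qquad\|P_+\|_\infty\le2\|P\|_2 .
\]
Therefore
\begin{equation}\label{eq:eps}
\varepsilon^2:=\sum_{m,n}\varepsilon_{mn}^2\le2\|\Gamma\|_2^2\le4\cQ^\omega/\beta^2 .
\end{equation}

Next we relate $D_G$ to partitions of the outcomes. Let $d(\cdot,\cdot)$ be the sine of the angle between two complex lines of operators. It is the operator norm of the difference of their rank-one projectors, so it obeys the triangle inequality. Put $d_{mn}=d(\rho_{mm},\rho_{nn})$ and $u_{mn}=\|\rho_{mn}\|_2^2$. Then $\varepsilon^2\le\sum u_{mn}\le1$. Passing through the line of $\rho_{mn}$ gives $\sqrt{u_{mn}}\,d_{mn}\le\varepsilon_{mn}+\varepsilon_{nm}$, and hence
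\begin{equation}\label{eq:energy}
\sum_{m,n}u_{mn}d_{mn}^2\le4\varepsilon^2 .
\end{equation}
Suppose the outcomes are divided into cells, each lying within distance $r$ of some outcome $z$, its center. Project every block inside a cell onto the line through $\rho_{zz}$, and delete the blocks between cells. The result is a direct sum, over the cells, of operators $O\ot\rho_{zz}$ with $O$ Hermitian. It is thus fixed by some von Neumann measurement $\Pi'$. Since $\Pi'$ acts as an orthogonal projection in Hilbert--Schmidt space, $D_G$ is at most the squared distance from $\rho$ to this operator. A block inside a cell moves by at most $\varepsilon_{mn}+r\sqrt{u_{mn}}$. So
\begin{equation}\label{eq:part}
D_G\le(\varepsilon+r)^2+\sum_{m,n\text{ in different cells}}u_{mn}.
\end{equation}

For the first bound, fix $\eta>0$ and take as cells the connected components of the graph with edges $d_{mn}\le\eta$. A connected graph on at most $M$ vertices has radius at most $M/2$, so $r=M\eta/2$ is allowed. Equations~\eqref{eq:energy} and \eqref{eq:part} give
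\[
D_G\le\inf_{\eta>0}\Big(2\varepsilon^2+\frac{M^2\eta^2}2+\frac{4\varepsilon^2}{\eta^2}\Big)=2\varepsilon^2+2\sqrt2M\varepsilon\le4M\varepsilon .
\]
Together with Eq.~\eqref{eq:eps}, this is the first bound.

For the second bound we may assume $\varepsilon>0$. We use a weighted form of the random partition of Ref.~\cite{CKR}. Draw $r$ uniformly from $[2\eta,3\eta]$, and draw outcomes $z_1,z_2,\dots$ independently from $(p_m)$. Assign each $m$ to the first $z_i$ within distance $r$. Let $b_m(r)=\sum_{n:\,d_{mn}\le r}p_n$, and suppose $d=d_{mn}\le\eta$. If the first $z_i$ within $r+d$ of $m$ is in fact within $r-d$, then $m$ and $n$ share a cell. Given $r$, they are thus separated with probability at most
\[
1-\frac{b_m(r-d)}{b_m(r+d)}\le\ln b_m(r+d)-\ln b_m(r-d).
\]
The average over $r$ telescopes, and is at most $(2d/\eta)\ln[1/b_m(\eta)]$. By Eq.~\eqref{eq:pos} and $x\ln^2x\le4/e^2$ on $(0,1]$,
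\[
\sum_{m,n:\,d_{mn}\le\eta}u_{mn}\ln^2b_m(\eta)\le\sum_mp_m\,b_m(\eta)\ln^2b_m(\eta)\le\frac4{e^2}.
\]
By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:energy}, the pairs with $d_{mn}\le\eta$ contribute at most $8\varepsilon/(e\eta)\le3\varepsilon/\eta$ to the expected sum in Eq.~\eqref{eq:part}. The other pairs contribute at most $4\varepsilon^2/\eta^2$. With $\eta=\varepsilon^{1/3}$,
\[
D_G\le(\varepsilon+3\eta)^2+\frac{3\varepsilon}\eta+\frac{4\varepsilon^2}{\eta^2}\le23\,\varepsilon^{2/3}.
\]
Since $4\cdot23^3<37^3$, Eq.~\eqref{eq:stab} follows. Faithfulness follows too, because $\cQ^\omega=0$ whenever $\rho=\Pi(\rho)$.

It remains to evaluate $\xi_v$. Its blocks $G_0,G_1$ have eigenvalues $(1\pm\sqrt2v)/4$ and mutually unbiased eigenbases. After $Z$ is measured on $a$, each outcome carries the eigenvalues $(1\pm v)/4$. With $\phi(z)=f_\omega(1+z,1-z)$, Eq.~\eqref{eq:S} gives $\Delta_{f_\omega}=\phi(v)-\frac12-\frac12\phi(\sqrt2v)$. Writing $\theta=t-s$, we have $\nu\phi(z)=(1-z^2)[1+4ts/(1-\theta^2z^2)]$, and so
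\[
\cQ^\omega(\xi_v)\le\Delta_{f_\omega}=\frac{16\beta^2v^4}{(1+4ts)(1-\theta^2v^2)(1-2\theta^2v^2)} .
\]
For $v\le\frac12$ the denominator is at least $\frac38$. Since $v^4=16D_G^2$, the last claim follows.
\end{proof}

For any ancilla that is not flat, $f_\omega$ contains some $h_t+h_s$ with $t\ne\frac12$ with positive weight, and the same proof applies. Hence $\cQ^\omega$ is faithful \emph{if and only if} $\omega$ is not flat.

\subsection{In terms of QFI with large ancillas}

Contractivity can be enforced by minimizing over extensions of the state, a known device \cite{extensions}. The difficulty is to keep faithfulness, and no fixed ancilla does so. To see this, extend $\xi_v$ by a $J$-dimensional system on the side of $b$, as
\[
G_0\ot\pr0\ot\pr0+G_1\ot\pr1\ot\id/J .
\]
If $G_0$ and $G_1$ have eigenpairs $(\lambda_i,\varphi_i)$ and $(\lambda'_j,\varphi'_j)$, this extension has
\[
S_{f_\omega}=\tr G_0+J\tr G_1+2\sum_{i,j}f_\omega(J\lambda_i,\lambda'_j)|\langle\varphi_i|\varphi'_j\rangle|^2 .
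\]
As $J\to\infty$, $f_\omega(J\lambda,\lambda')\to c_\omega\lambda'$ for all $\lambda>0$, with $c_\omega$ finite. The last term thus tends to $2c_\omega\tr G_1$, both before and after a measurement on $a$. So the loss tends to zero although $\xi_v$ is discordant.

We therefore let the ancilla grow first. Take $\omega_J\propto\sum_{j=1}^Jj^{-2}\pr j$.

\begin{lem}\label{lem:limit}
The limit $\cQ^\infty(\rho)=\lim_{J\to\infty}\cQ^{\omega_J}(\rho)$ exists and equals $\min_\Pi\Delta_g(\rho,\Pi)$.
\end{lem}

\begin{proof}
Fix $x,y>0$. The function $h(x/j^2,y/l^2)=2xy/(l^2x+j^2y)$ is homogeneous of degree $-2$ in $(j,l)$, and its gradient has degree $-3$. Its sum over $1\le j,l\le J$ therefore differs by $O(1)$ from its integral over the quarter annulus with radii $1$ and $J$, which is
\[
\ln J\int_0^{\pi/2}\frac{2xy\,d\varphi}{x\sin^2\varphi+y\cos^2\varphi}=\pi\sqrt{xy}\,\ln J .
\]
Dividing by the value at $x=y=1$ gives $f_{\omega_J}\to g$ pointwise. These functions are nondecreasing in each variable and $g$ is continuous, so the convergence is uniform on $[0,1]^2$. Hence $\Delta_{f_{\omega_J}}\to\Delta_g$ uniformly in $\Pi$.
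\end{proof}

The quantity $N-S_g$ is the Wigner--Yanase skew information summed over local observables, which Luo, Fu and Oh used to quantify correlations \cite{LFO}. That $\Delta_g=0$ implies recoverability is in line with Refs.~\cite{Petz,GLMR}. What we need is a quantitative version that depends on neither the dimension nor the spectrum. Define
\[
\widehat\cQ(\rho)=\inf\big\{\cQ^\infty(\rho^{abe}):\ \tr_e\rho^{abe}=\rho\big\},
\]
where $e$ is any finite-dimensional system held by party $b$.

\begin{thrm}\label{th:measure}
For every $\rho$ and $\Pi$, the states $\alpha_m=\tr_b[\sqrt\rho\,(\pr m\ot\id)\sqrt\rho\,]/p_m$, defined for $p_m>0$, satisfy
\begin{equation}\label{eq:rec}
\Fid\Big(\rho,\sum_m\alpha_m\ot\rho_{mm}\Big)\ge1-\Delta_g(\rho,\Pi).
\end{equation}
Moreover, $\widehat\cQ$ has the following properties.

(i) \emph{Faithfulness.} $\widehat\cQ\ge D_R$, and $\widehat\cQ(\rho)=0$ if and only if $\rho$ is CQ.

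(ii) \emph{Local unitary invariance.} $\widehat\cQ$ is unchanged by unitaries on $a$ and on $b$.

(iii) \emph{Contractivity.} No channel on $b$ increases $\widehat\cQ$.

(iv) \emph{Sharpness.} For every $q\in[0,1]$ there is a sequence of states along which both $\widehat\cQ$ and $D_R$ tend to $q$.
\end{thrm}

\begin{proof}
Let $R=\sqrt\rho$ and $\sigma=\sum_m\pr m\ot\rho^{b|m}$, where $\rho^{b|m}=\rho_{mm}/p_m$ (any state if $p_m=0$). The operators $\sigma_1,\sigma_2$ commute, $0\le\sigma\le\id$, and $\sigma^0R=R$ by Eq.~\eqref{eq:pos}. Put
\[
T=\sigma_1^{-1/4}\sigma_2^{1/4}R_1,\qquad T'=\sigma_1^{1/4}\sigma_2^{-1/4}R_2 .
\]
Only the diagonal blocks of $\rho$ enter their norms, and Eq.~\eqref{eq:two} gives their inner product:
\[
\|T\|_2^2=\|T'\|_2^2=\sum_mp_m\big(\tr\sqrt{\rho^{b|m}}\big)^2=S_g(\Pi(\rho)),\qquad
\tr T^\dagger T'=\tr R_1R_2=S_g(\rho).
\]
Thus $\|T-T'\|_2^2=2\Delta_g$. Multiplying on the left by the contraction $(\sigma_1\sigma_2)^{1/4}$ yields
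\[
\|Y-Y'\|_2^2\le2\Delta_g,\qquad Y=\sigma_2^{1/2}R_1,\quad Y'=\sigma_1^{1/2}R_2 .
\]
Since $\tr_b\sigma=\id$, we have
\[
\tr_{b_2}Y^\dagger Y=\tr_{b_2}R_1\sigma_2R_1=\rho,\qquad
\tr_{b_2}Y'^\dagger Y'=\tr_{b_2}R_2\sigma_1R_2=\sum_m\alpha_m\ot\rho_{mm}.
\]
In particular $\|Y\|_2=\|Y'\|_2=1$. The partial trace does not decrease the fidelity, so the left side of Eq.~\eqref{eq:rec} is at least
\[
\Fid(Y^\dagger Y,Y'^\dagger Y')=\|YY'^\dagger\|_1\ge\mathrm{Re}\tr YY'^\dagger=1-\tfrac12\|Y-Y'\|_2^2\ge1-\Delta_g .
\]

(i) Equation~\eqref{eq:rec} and the contractivity of $D_R$ give $\cQ^\infty(\rho^{abe})\ge D_R(\rho^{abe})\ge D_R(\rho)$ for every extension. So $\widehat\cQ\ge D_R$, and $\widehat\cQ=0$ forces $\rho$ to be CQ. For a CQ state, the trivial extension gives zero.

(ii) and (iii) By Eq.~\eqref{eq:S}, $\cQ^\infty$ is invariant under unitaries on $a$ and under isometries on the other party. This proves (ii). Let $\Phi$ be a channel on $b$. Its Stinespring isometry turns each extension of $\rho$ into an extension of $(\mathrm{id}\ot\Phi)(\rho)$ with the same $\cQ^\infty$. Taking the infimum proves (iii).

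(iv) Let $\rho=(1-q)\pr{00}+q\pr{\Psi_k}$, with $|\Psi_k\rangle=k^{-1/2}\sum_{j=1}^k|jj\rangle$. The computational basis gives $\widehat\cQ\le\Delta_g=q(1-1/k)$. Any recovered state is separable and has the same marginal on $b$ as $\rho$. Its weight on $|00\rangle$ is thus at most $1-q$, and its weight on $|\Psi_k\rangle$ is at most $1/k$. Measuring these two projectors bounds its fidelity with $\rho$ by $1-q+\sqrt{q/k}$. So $q-\sqrt{q/k}\le D_R\le\widehat\cQ\le q$. Now let $k\to\infty$.
\end{proof}

\section{The new quantities on pure states}

Reference~\cite{KLKW} showed that $\cQ=D_G$ on pure states. This identity survives each of our modifications: for every pure $\rho$ and every ancilla $\omega$,
\begin{equation}\label{eq:pure}
\cQ^\omega(\rho)=\cQ^\infty(\rho)=\widehat\cQ(\rho)=D_G(\rho)=1-\tr(\rho^a)^2 .
\end{equation}
Indeed, Eq.~\eqref{eq:S} gives $S_f(\rho)=\tr(\rho^a)^2$ for every mean $f$. The conditional states are pure, so $\Pi(\rho)$ has the nonzero eigenvalues $p_m$, with eigenvectors whose marginals on $a$ are $\pr m$. Hence $S_f(\Pi(\rho))=\sum_mp_m=1$ for every $\Pi$. This evaluates $\cQ^\omega$ and $\cQ^\infty$.

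Every extension of a pure state is a product $\rho\ot\zeta$, and Eq.~\eqref{eq:S} gives $\cQ^\infty(\rho\ot\zeta)=(\tr\sqrt\zeta)^2\cQ^\infty(\rho)$. The prefactor is at least one, with equality for pure $\zeta$. This evaluates $\widehat\cQ$.

A purification is an extension, so Eq.~\eqref{eq:pure} also bounds $\widehat\cQ$ on mixed states:
\[
D_R(\rho)\le\widehat\cQ(\rho)\le1-\tr(\rho^a)^2\le1-1/M .
\]

\section{Conclusions}

A measurement on $a$ can destroy coherence between two outcomes at no cost in the local QFI of $b$ only if the two conditional states are equal or mutually inverse. The second possibility is why the indicator of Ref.~\cite{KLKW} is neither faithful nor contractive, although it detects all entanglement. Any ancilla that is not flat removes this possibility, and one qubit gives the bound \eqref{eq:stab}. Letting the ancilla grow and then minimizing over extensions gives a faithful and contractive measure with the original value on pure states.

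Two questions remain. We do not know whether the quadratic bound in Eq.~\eqref{eq:stab} holds with a constant independent of $M$. We also have no bound on the size of the extension needed for $\widehat\cQ$, and hence no general method of computing it.

\end{document}
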